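\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}

\title[Belyi's theorem for pointed curves]{Belyi's theorem for pointed curves and the realization of postcritical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a curve with $n\ge3$ marked points is defined over $\Qb$ if and only if it has a map to $\PP$ which sends the marked points to the $n$ roots of $z^n-z$, in a prescribed order, and has no other critical value. We first consider the rational maps compatible with the orbifold structure $(n-1,n-1)$ on the line. A $p$-adic contraction then allows us to carry out Belyi's reduction with these maps alone. We deduce a positive answer to a question of DeMarco, Koch and McMullen for explicit sets $X$ of every cardinality $n\ge 3$, and for a dense family of sets $X\subset\PP(\Q(i))$: every self-map of $X$ is the postcritical dynamics of a rigid rational map. The question remains open for an arbitrary algebraic set. One of the coverings is computed explicitly.
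\end{abstract}
\keywords{Belyi maps, ramified coverings, postcritically finite rational maps}
\maketitle

\section{Introduction}

Recall that the postcritical set $P(f)$ of a rational map $f:\PP\to\PP$ of degree at least $2$ is the union of the forward orbits of its critical values. Suppose that it is finite. By a theorem of Thurston \cite{DH}, either $f$ is a flexible Latt\`es map or $f$ is rigid, and in the second case it is conjugate to a map defined over $\Qb$. A rigid map thus provides a finite set $X=P(f)$ of algebraic points, together with a map $h=f|_X$ from $X$ to itself.

DeMarco, Koch and McMullen \cite{DKM} showed that every finite set $X\subset\PP(\Qb)$ with at least two points is the postcritical set of a rigid map. They asked whether $h$ can also be prescribed (one should then assume $\#X\ge3$). They proved that any given $h$ is realized after an arbitrarily small displacement of $X$. This answers the question for three points, which have no moduli. For more points, the displaced set depends on $h$ and is not explicit.

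The exact statement in \cite{DKM} rests on Belyi's theorem \cite{B1,B2}: a curve over $\Qb$ has a function with critical values in $\{0,1,\infty\}$, and one may require it to send a given finite set into $\{0,1,\infty\}$. Several refinements control the function at given points. Mochizuki \cite{Mo} and Scherr and Zieve \cite{SZ} keep a second finite set away from the three critical fibres. Buonerba \cite{Bu} prescribes poles and their orders while bounding all the other ramification indices. In these results, the points whose image is known lie in at most three fibres. To realize a permutation of $n$ points, one has to control $n$ fibres.

The difficulty is seen by counting parameters. By Riemann's existence theorem, the rational maps whose critical values lie in a given finite set $Y$ form countably many orbits under changes of coordinate in the source. We therefore have three continuous parameters, which pay for three prescribed values, and each further value is a condition in excess. Let us call $Y$ \emph{universal} if one can nevertheless prescribe arbitrary values in $Y$, at finitely many algebraic points of any curve over $\Qb$, without creating a critical value outside $Y$. The main purpose of this paper is to construct universal sets of every cardinality $n\ge3$. We know of no earlier example with five or more points.

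The idea is to obtain the excess conditions from a symmetry. If $G(1)=1$, the map $z\mapsto zG(z^N)$ fixes all the $N$-th roots of unity. In the coordinate $u=z^N$, it becomes $u\mapsto uG(u)^N$. Such maps are classical; see \cite{DM} for rational maps with symmetries and \cite{Pa} for their description by orbifolds. We begin with any function taking the required values, and we then remove its unwanted critical values by composing with maps of this form.

Suppose for instance that, in the coordinate $u$, there is a single unwanted value $s\in\Q\setminus\{0,1\}$. Belyi removes it with the function
$$F(u)=u^k\Bigl(\frac{u-s}{1-s}\Bigr)^l,\qquad \frac lk=s-1,$$
whose only critical point, apart from zeros and poles, is $u=1$. This function has the desired form when $k\equiv1$ and $l\equiv0$ modulo $N$, which forces $s\equiv1$ modulo $N$. So the unwanted values must be close to $1$ at the primes dividing $N$. When there are several of them, removing one may send the others far from $1$ again. We will show that they remain in a certain subgroup of $\Qb^*$, and that two fixed Belyi maps bring any finite part of this subgroup back towards $1$.

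We prove in Section \ref{s:belyi} that the set of roots of $z^n-z$ is universal, which gives Belyi's theorem for pointed curves. In Section \ref{s:dense}, we show that the universal sets with coordinates in $\Q(i)$ are dense among all sets of $n$ points. In Section \ref{s:dyn}, we answer the question of DeMarco, Koch and McMullen for every universal set and all its self-maps. For example, each of the $5^5$ self-maps of $\{0,1,3,4,\infty\}$ is the postcritical dynamics of a rigid map. It also follows that the displaced set in \cite{DKM} can be chosen independently of $h$, and over a fixed quadratic field. We do not prove that every algebraic set is universal, and so we do not settle their question in full. The last section contains an explicit covering.

\section{Orbifold structure and prescribed values}

\subsection{Universal sets}
We fix $\Qb\subset\C$. Curves are smooth, projective and connected. Unless stated otherwise, curves and maps are defined over $\Qb$. For a nonconstant map $f:C\to\PP$, we write $V(f)$ for its set of critical values. If $g$ is a nonconstant rational map, then
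\begin{equation}\label{e:comp}
V(g\circ f)=V(g)\cup g(V(f)).
\end{equation}

A nonempty finite set $Y\subset\PP(\Qb)$ is \emph{universal} if, for every curve $C$, every finite set $X\subset C(\Qb)$ and every map $h:X\to Y$, there is a nonconstant $f:C\to\PP$ such that
$$f|_X=h\qquad\text{and}\qquad V(f)\subset Y.$$

\begin{prop}\label{p:image}
Let $Y$ be universal and let $g$ be a nonconstant rational map with $V(g)\subset g(Y)$. Then $g(Y)$ is universal.
\end{prop}

\begin{proof}
Given $h:X\to g(Y)$, choose $h':X\to Y$ with $g\circ h'=h$, and then $f$ with $f|_X=h'$ and $V(f)\subset Y$. By \eqref{e:comp}, the map $g\circ f$ has the required properties.
\end{proof}

In particular, $\mathrm{PGL}_2(\Qb)$ preserves the class of universal sets.

\subsection{The orbifold $(N,N)$}
Let $N\ge2$, and let $\mu_N$ be the group of $N$-th roots of unity. We give the $u$-line the orbifold structure with weight $N$ at $0$ and at $\infty$. It is uniformized by $u=z^N$. We will use the following maps from this orbifold to itself:
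$$\F=\{\,F(u)=uG(u)^N\ :\ G\in\Q(u),\ G(1)=1\,\}.$$

\begin{prop}\label{p:lift}
The set $\F$ is closed under composition. Every $F=uG^N\in\F$ is nonconstant, fixes $1$, and maps $\{0,\infty\}$ into itself. Its lift $g(z)=zG(z^N)$ fixes $\mu_N$ pointwise and maps $\{0,\infty\}$ into itself. If $V(F)\subset\{0,1,\infty\}$, then $V(g)\subset\mu_N\cup\{0,\infty\}$.
\end{prop}

\begin{proof}
The orders of $F$ at $0$ and $\infty$ are congruent to $1$ and $-1$ modulo $N$, so they are not zero. This proves the second sentence. If $F_j=uG_j^N$ for $j=1,2$, then
$$F_1\circ F_2=u\,\bigl(G_2\cdot(G_1\circ F_2)\bigr)^N\in\F.$$
For $\zeta\in\mu_N$ we have $g(\zeta)=\zeta G(1)=\zeta$. Finally $g(z)^N=F(z^N)$. Hence $g$ maps $\{0,\infty\}$ into itself, and by \eqref{e:comp} the $N$-th power of a critical value of $g$ lies in $V(F)\cup F(\{0,\infty\})$.
\end{proof}

\subsection{Interpolation}
For a finite set $\Sigma$ of places of $\Q$, let $\V_\Sigma$ be the set of absolute values $|\cdot|_v$ on $\Qb$ which extend the usual absolute value at some place of $\Sigma$. This set is stable under the Galois group. For a given $x\in\Qb$, the number $|x|_v$ takes only finitely many values as $v$ runs through $\V_\Sigma$.

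We first observe that values can be prescribed while all the critical values are kept near a single point.

\begin{prop}\label{p:interp}
Let $C$ be a curve, $X\subset C(\Qb)$ a finite set and $h:X\to\PP(\Qb)$ a map. Let $\gamma\in\Q\setminus h(X)$ and $\eta>0$. There is a nonconstant $f:C\to\PP$ such that $f|_X=h$, $\infty\notin V(f)$, and
$$|y-\gamma|_v\le\eta\qquad\text{for all }y\in V(f)\text{ and }v\in\V_\Sigma.$$
\end{prop}

\begin{proof}
Choose a function $a$ on $C$, regular on $X$, with $a(x)=1/(h(x)-\gamma)$ for $x\in X$. This means $a(x)=0$ if $h(x)=\infty$. Let $E$ be an effective divisor, disjoint from $X$ and containing the polar divisor of $a$, whose degree is large enough for $E-X$ to be very ample. A general member $Z$ of $|E-X|$ is reduced and disjoint from $X$ and $E$. Let $s$ be a function with divisor $X+Z-E$. It is nonconstant.

For $(\varepsilon,w)\in\mathbb A^2$, we regard $s+\varepsilon a-w$ as a section of $\mathcal O(E)$. Let $W$ be the set of pairs for which this section vanishes to order at least $2$ at some point of $C$. It is Zariski closed because $C$ is proper. It does not contain $(0,0)$ because $X+Z$ is reduced. So there is a polynomial $H\in\Qb[\varepsilon,w]$ which vanishes on $W$ and satisfies $H(0,0)=1$. The absolute values of its coefficients are bounded uniformly in $v\in\V_\Sigma$. Hence there is $\kappa>0$ such that
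\begin{equation}\label{e:kappa}
\max(|\varepsilon|_v,|w|_v)\ge\kappa\qquad\text{for all }(\varepsilon,w)\in W(\Qb)\text{ and }v\in\V_\Sigma.
\end{equation}

The function $s+\varepsilon a$ is constant for at most one value of $\varepsilon$. By weak approximation, we can choose $\varepsilon\in\Q^*$ different from this value, with $|\varepsilon|_v<\min(\kappa,\kappa\eta)$ for all $v\in\V_\Sigma$. Put
$$f=\gamma+\frac{\varepsilon}{s+\varepsilon a}.$$
Since $s$ vanishes on $X$, we have $f|_X=h$. The critical values of $f$ are the numbers $\gamma+\varepsilon/w$ with $w\in V(s+\varepsilon a)$. For $w=\infty$ we get $\gamma$. If $w$ is finite, then $(\varepsilon,w)\in W$, so $|w|_v\ge\kappa$ by \eqref{e:kappa}, and $|\varepsilon/w|_v\le\eta$.
\end{proof}

\section{Reduction to three critical values}\label{s:red}

We fix $N\ge2$ and put
$$m=2N,\qquad q=m^m.$$
Let $\V=\V_\Sigma$, where $\Sigma$ is the set of primes dividing $N$. For $v\in\V$ we have $|m|_v\le|N|_v<1$, and the disc
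$$D_v=\{x\in\Qb\ :\ |x-1|_v\le|m|_v^2\}$$
is a subgroup of $\Qb^*$. The group mentioned in the introduction is
$$\Gamma=\bigcap_{v\in\V}q^{\Z}D_v.$$
It is stable under the Galois group. For $x\in\Gamma$, the integer $j$ such that $x\in q^jD_v$ may depend on $v$, but it takes only finitely many values.

\subsection{Contraction towards $1$}
Consider the two maps
$$\varphi(u)=u\Bigl(\frac{m+1-u}{m}\Bigr)^m\qquad\text{and}\qquad\psi(u)=\frac1{\varphi(1/u)}.$$
Both belong to $\F$. Their critical values lie in $\{0,1,\infty\}$, since
$$\varphi'(u)=\frac{m+1}{m}\,(1-u)\Bigl(\frac{m+1-u}{m}\Bigr)^{m-1}.$$

\begin{lemm}\label{l:phi}
Let $v\in\V$, $j\in\Z$ and $x\in q^jD_v$.
\begin{enumerate}
\item If $j=0$, then $|\varphi(x)-1|_v\le|N|_v\,|x-1|_v$.
\item If $j\ge1$, then $\varphi(x)\in q^{j-1}D_v$.
\item If $j\le-1$, then $\varphi(x)\in q^{(m+1)j-1}D_v$.
\end{enumerate}
\end{lemm}

\begin{proof}
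If $j=0$, write $x=1+my$ with $|y|_v\le|m|_v\le|N|_v$. Then
$$\varphi(x)=(1+my)(1-y)^m=1-N(m+1)y^2+y^3R(y)$$
with $R\in\Z[y]$. Therefore $|\varphi(x)-1|_v\le|N|_v|y|_v^2\le|N|_v|my|_v$.

If $j\ge1$, then $|x|_v\le|m|_v^2$. Since $(m+1)^m\equiv1$ modulo $m^2$, we get $(m+1-x)^m\in D_v$. The second assertion follows from $\varphi(x)=q^{-1}x\,(m+1-x)^m$.

If $j\le-1$, then $1-(m+1)/x\in D_v$. Since $m$ is even, we have
$$\varphi(x)=q^{-1}x^{m+1}\Bigl(1-\frac{m+1}{x}\Bigr)^m,$$
which gives the third assertion.
\end{proof}

\begin{prop}\label{p:contract}
Let $S\subset\Gamma$ be finite and let $\varepsilon>0$. There is $\Phi\in\F$ with $V(\Phi)\subset\{0,1,\infty\}$ and $\Phi(S)\subset\Gamma$, such that $|\Phi(x)-1|_v\le\varepsilon$ for all $x\in S$ and $v\in\V$.
\end{prop}

\begin{proof}
The exponents $j$ of the elements of $S$ are bounded, uniformly in $v$. By Lemma \ref{l:phi}, some iterate $\varphi^{\circ a}$ therefore maps $S$ into $\bigcup_{j\le0}q^jD_v$ for every $v$. The new exponents are again bounded.

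Inversion exchanges $q^jD_v$ and $q^{-j}D_v$, and it preserves the distance to $1$ on $D_v$. Hence $\psi$ maps $q^jD_v$ into $q^{j+1}D_v$ for $j\le-1$, and on $D_v$ it multiplies the distance to $1$ by at most $|N|_v\le1/2$. We take $\Phi=\psi^{\circ b}\circ\varphi^{\circ a}$ with $b$ large. Its critical values lie in $\{0,1,\infty\}$ by \eqref{e:comp}.
\end{proof}

A Belyi polynomial is iterated in a similar way in \cite[\S2.3]{Bu}, to lower the $2$-adic valuation of one marked point.

\subsection{Elimination of the critical values}
The next lemma ensures that the critical values created along the way stay in $\Gamma$.

\begin{lemm}\label{l:exp}
For every $r\ge1$, there is an integer $M\ge1$ such that $w^M\in\Gamma$ for every $w\in\Qb^*$ of degree at most $r$ over $\Q$.
\end{lemm}

\begin{proof}
For each prime $p$ dividing $N$, there are finitely many extensions $L/\Q_p$ of degree at most $r$, up to isomorphism. For each of them, the subgroup $q^{\Z}(1+m^2\mathcal O_L)$ has finite index in $L^*$. Let $M$ be a common multiple of these indices. For $v\in\V$, the completion of $\Q(w)$ at $v$ is one of the fields $L$, so $w^M\in q^{\Z}D_v$.
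\end{proof}

\begin{prop}\label{p:reduce}
For every finite set $S\subset\Gamma$, there is $F\in\F$ such that
$$F(S)\cup V(F)\subset\{0,1,\infty\}.$$
\end{prop}

\begin{proof}
We may assume that $S$ is stable under the Galois group and that $1\notin S$. For $F\in\F$, put
$$S_F=(F(S)\cup V(F))\setminus\{0,1,\infty\}.$$
This set is also Galois stable. By \eqref{e:comp} and Proposition \ref{p:lift}, if $F_1$ solves the problem for $S_F$, then $F_1\circ F$ solves it for $S$. We argue by induction on the pair $(\#(S\setminus\Q),\#S)$, ordered lexicographically. If $S$ is empty, we take $F(u)=u$.

\smallskip
\emph{Preparation.} Let $r=\#S\ge1$, and let $M$ be given by Lemma \ref{l:exp}. Choose successively $\eta>0$, an integer $t\ge1$ and $\varepsilon>0$ such that, for all $v\in\V$,
\begin{equation}\label{e:const}
\eta\le\min\bigl(|MN|_v,|m|_v^{2r}\bigr),\qquad r\,|N|_v^t\le\eta,\qquad\varepsilon<\frac{|N|_v^t}{r}.
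\end{equation}
In particular $\varepsilon\le\eta<1$. Replace $S$ by $S_\Phi$, where $\Phi$ is given by Proposition \ref{p:contract}. Neither entry of our pair increases, and we are done if $S$ has become empty. We now have $\#S\le r$, so the elements of $S$ have degree at most $r$, and
$$|x-1|_v\le\varepsilon\qquad\text{for all }x\in S\text{ and }v\in\V.$$

\smallskip
\emph{Choice of a rational critical point.} Choose an element of $S$, irrational if there is one. Let $A\in\Q[u]$ be its monic minimal polynomial and $d\le r$ its degree. Put $c=1$ if $d=1$, and $c=1+N^t$ if $d\ge2$. We claim that
$$\rho=-\frac{A(c)}{cA'(c)}$$
is a well-defined nonzero rational number, and that $|\rho|_v\le\eta$ for all $v\in\V$.

If $A=u-s$, then $\rho=s-1$ and the claim is clear. Suppose $d\ge2$. Then $A(c)\ne0$, and for each root $\alpha$ of $A$ the last inequality in \eqref{e:const} gives
$$\Bigl|\frac{N^t}{c-\alpha}-1\Bigr|_v=\Bigl|\frac{\alpha-1}{N^t}\Bigr|_v<\frac1r\le|d|_v.$$
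Summing over the $d$ roots, we find $|N^tA'(c)/A(c)|_v=|d|_v$. Since $|c|_v=1$, we obtain $|\rho|_v=|N|_v^t/|d|_v\le r|N|_v^t\le\eta$, as claimed.

\smallskip
\emph{The map.} By \eqref{e:const}, the denominator of $\rho/(MN)$ is prime to $N$. Choose a positive multiple $k$ of this denominator with $k\equiv1$ modulo $N$. Then $l=k\rho$ is a nonzero integer divisible by $MN$. Since $A(1)\neq0$, we can define
$$F(u)=u^k\Bigl(\frac{A(u)}{A(1)}\Bigr)^l\in\F.$$
It maps $0$, $\infty$ and the roots of $A$ into $\{0,\infty\}$. Its other critical points are the roots of
$$B=A+\rho\,uA',\qquad\text{because}\qquad\frac{F'}{F}=\frac{kB}{uA}.$$
By construction $B(c)=0$. Moreover $B$ has no root in common with $A$, because the roots of $A$ are simple and nonzero.

\smallskip
\emph{The set $S_F$ lies in $\Gamma$.} Fix $v\in\V$ and consider the polynomial $B(1+e)$ in the variable $e$. Its leading coefficient $1+\rho d$ has absolute value $1$. Its other coefficients have absolute value at most $\eta$, since $|\rho|_v\le\eta$ and the roots of $A$ are within $\eta$ of $1$. Its roots therefore satisfy
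$$|e|_v\le\eta^{1/d}\le\eta^{1/r}\le|m|_v^2.$$
So the roots of $B$ belong to $\Gamma$. Now every element of $S_F$ is of the form $F(x)$, where $x$ is a root of $B$ or an element of $S$, and $A(x)\ne0$. In both cases $x\in\Gamma$, and $w=A(x)/A(1)$ is nonzero of degree at most $r$. As $M$ divides $l$, Lemma \ref{l:exp} gives $F(x)=x^kw^l\in\Gamma$.

\smallskip
\emph{The pair decreases.} If $d\ge2$, we have removed the $d$ irrational roots of $A$. We have added at most $d-1$ irrational critical values, because the root $c$ of $B$ is rational. If $d=1$, then $S\subset\Q$ and the only root of $B$ is $1$, so $S_F\subset\Q$ and $\#S_F<\#S$. In both cases the induction hypothesis applies to $S_F$.
\end{proof}

\section{Belyi's theorem for pointed curves}\label{s:belyi}

Let $n\ge3$ and $N=n-1$. We keep the notation of Section \ref{s:red}, and put
$$Y_n=\{z\in\C\ :\ z^n=z\}=\{0\}\cup\mu_N.$$
The lifts of Proposition \ref{p:lift} may have $\infty$ as a critical value. To remove it, we use the map
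$$\pi(z)=\frac{Nz}{z^N+N-1},\qquad\pi'(z)=\frac{N(N-1)(1-z^N)}{(z^N+N-1)^2}.$$
It fixes $\mu_N$ pointwise and sends both $0$ and $\infty$ to $0$. Its poles are simple, so its critical points lie in $\mu_N\cup\{\infty\}$ and $V(\pi)\subset Y_n$.

\begin{theo}\label{t:belyi}
For every $n\ge3$, the set $Y_n$ is universal.

In particular, fix an ordering $y_1,\dots,y_n$ of $Y_n$. A complex curve $C$ with distinct marked points $x_1,\dots,x_n$ can be defined over $\Qb$, together with these points, if and only if there is a map $f:C\to\PP$ with $f(x_j)=y_j$ for all $j$ and no critical value outside $\{y_1,\dots,y_n\}$.
\end{theo}

\begin{proof}
Let $C$ be a curve over $\Qb$, let $X\subset C(\Qb)$ be finite, and let $h:X\to Y_n$. We apply Proposition \ref{p:interp} to the primes dividing $N$, with $\gamma=1+m^2$ and $\eta=\min_{v\in\V}|m|_v^2$. This gives $f_0:C\to\PP$ with $f_0|_X=h$ and $V(f_0)\subset\Gamma$.

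Let $F\in\F$ be given by Proposition \ref{p:reduce} for the set $S=\{y^N:y\in V(f_0)\}$, and let $g$ be its lift. By Proposition \ref{p:lift} and the identity $g(z)^N=F(z^N)$, we have
$$V(g)\cup g(V(f_0))\subset\mu_N\cup\{0,\infty\}.$$
By \eqref{e:comp}, the critical values of $f=\pi\circ g\circ f_0$ lie in $Y_n$. Since $g$ fixes $\mu_N$ pointwise and $g(0)\in\{0,\infty\}$, the map $\pi\circ g$ fixes $Y_n$ pointwise. Hence $f|_X=h$.

This proves that $Y_n$ is universal, and also one direction of the second assertion. The other direction is classical. A complex covering of $\PP$ whose critical values are algebraic is defined over $\Qb$ \cite[Expos\'e XIII]{SGA}, and then so are the points lying above algebraic values.
\end{proof}

\begin{rema}\label{r:cheb}
The map $z\mapsto2-z-1/z$ has critical values $0$ and $4$, taken at $z=\pm1$. Applying Proposition \ref{p:image} to this map and to $Y_{2n-3}$, we obtain the real universal set with $n$ points
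$$\{\infty\}\cup\Bigl\{2-2\cos\frac{j\pi}{n-2}\ :\ 0\le j\le n-2\Bigr\}.$$
For $n=5$, this is $\{0,1,3,4,\infty\}$.
\end{rema}

\section{Universal sets defined over $\Q$ and $\Q(i)$}\label{s:dense}

\subsection{Existence over $\Q$}
Here we use Belyi's reduction in its usual form \cite{B1,B2}. As in the construction of noncritical Belyi maps \cite{Mo}, we keep the marked points apart by placing them on the real axis, far from the critical values.

\begin{prop}\label{p:rat}
For every $n\ge4$, there are rational numbers $0<t_1<\dots<t_{n-3}<1$ such that $\{0,1,\infty,t_1,\dots,t_{n-3}\}$ is universal.
\end{prop}

\begin{proof}
We consider the pairs $(f,S)$, where $f$ is a rational map and $S\subset\Qb$ is a finite Galois stable set, such that
\begin{itemize}
\item $f(Y_n)=\{\infty,r_1,\dots,r_{n-1}\}$ with $r_j\in\Q$ and $2\le r_1<\dots<r_{n-1}$;
\item $V(f)\subset S\cup\{\infty\}$, and $S$ lies in the complex disc $|u|\le1/4$.
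\end{itemize}
Such a pair exists by Proposition \ref{p:interp}, applied to the archimedean place with $\gamma=0$.

Suppose that $S$ has an irrational element, with monic minimal polynomial $A$ of degree $d\ge2$. The roots of $A$ lie in the disc, and so do those of $A'$ by the Gauss--Lucas theorem. On the disc we have $|A|\le2^{-d}\le1/4$. On $[2,+\infty)$ the polynomial $A$ is strictly increasing, and $A(2)\ge(7/4)^d>2$. We may thus replace $f$ by $A\circ f$, and $S$ by the union of $A(S)$ and the finite critical values of $A$. This removes $d$ irrational points and adds at most $d-1$. After finitely many steps we have $S\subset\Q$.

Now write $S\cup\{r_1,r_2\}=\{s_1<\dots<s_k\}$, so that $s_{k-1}=r_1$ and $s_k=r_2$. Choose a positive integer $b$ such that all the numbers $l_j=b/\prod_{\nu\ne j}(s_j-s_\nu)$ are integers, and put
$$\beta(u)=\prod_j(u-s_j)^{l_j},\qquad\text{so that}\qquad\frac{\beta'}{\beta}=\frac{b}{\prod_j(u-s_j)}.$$
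Since $k\ge2$, we have $\sum l_j=0$ and $\beta(\infty)=1$. It follows that $V(\beta\circ f)\subset\{0,1,\infty\}$. Since $l_{k-1}<0<l_k$, we have $\beta(r_1)=\infty$ and $\beta(r_2)=0$. On $(r_2,+\infty)$, the function $\beta$ increases strictly from $0$ to $1$. We put $t_j=\beta(r_{j+2})$ and apply Proposition \ref{p:image} to $Y_n$ and $\beta\circ f$.
\end{proof}

\subsection{Density}
We now move these sets by Latt\`es maps (see \cite{Mi}). Let $E$ be the elliptic curve $y^2=x^3-x$. We identify $E(\C)$ with $\C/\Z[i]$; the endomorphisms $[\alpha]$, for $\alpha\in\Z[i]$, are defined over $\Q(i)$. The function $\theta=1/x^2$ is the quotient map of $E$ by the automorphism $[i]$. It vanishes to order $4$ at the origin, and
$$V(\theta)=\theta(E[2])=\{0,1,\infty\}.$$
For $\alpha\in1+2\Z[i]$, the identity $L_\alpha\circ\theta=\theta\circ[\alpha]$ defines a rational map $L_\alpha$ over $\Q(i)$. Since $[\alpha]$ is unramified and fixes $E[2]$ pointwise, $L_\alpha$ fixes $0$, $1$ and $\infty$, and $V(L_\alpha)\subset\{0,1,\infty\}$.

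\begin{theo}\label{t:dense}
For every $n\ge3$, the universal subsets of $\PP(\Q(i))$ with $n$ elements are dense in the space of subsets of $\PP(\C)$ with $n$ elements.
\end{theo}

\begin{proof}
The set $Y_3=\{0,1,-1\}$ is universal, and $\mathrm{PGL}_2(\Q(i))$ is dense in $\mathrm{PGL}_2(\C)$. It is therefore enough to treat $n\ge4$ and to approximate a set of $n$ points of the form
$$\{0,1,\infty,\theta(z_1),\dots,\theta(z_k)\},\qquad k=n-3,\quad z_j\in\C.$$
Take $t_1<\dots<t_k$ as in Proposition \ref{p:rat}. For every integer $a\ge1$ and every $\alpha\in1+2\Z[i]$, Proposition \ref{p:image} shows that
\begin{equation}\label{e:sets}
\{0,1,\infty,L_\alpha(t_1^a),\dots,L_\alpha(t_k^a)\}\subset\PP(\Q(i))
\end{equation}
is universal.

For large $a$, write $t_j^a=\theta(w_j)$ with $w_j\in\C^*$ close to $0$. Then $|w_j|$ is asymptotic to a constant multiple of $t_j^{a/4}$. As $a\to\infty$, we thus have
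\begin{equation}\label{e:scales}
w_j\to0\qquad\text{and}\qquad w_j/w_\nu\to0\quad\text{for }j<\nu.
\end{equation}
We build $\alpha$ one scale at a time, starting from $\alpha_0=1$. Given $\alpha_{j-1}$, choose $b_j\in\C$ with $|b_j|\le1$ and $b_j\equiv z_j-\alpha_{j-1}w_j$ modulo $\Z[i]$. Then choose $\delta_j\in2\Z[i]$ with $|\delta_j-b_j/w_j|\le2$, and put $\alpha_j=\alpha_{j-1}+\delta_j$. For $\alpha=\alpha_k$, we get
$$\alpha w_j-z_j\equiv(\delta_jw_j-b_j)+\sum_{\nu>j}\delta_\nu w_j\pmod{\Z[i]}.$$
The right-hand side has modulus at most $2k|w_j|+\sum_{\nu>j}|w_j/w_\nu|$, which tends to $0$ by \eqref{e:scales}. Hence $L_\alpha(t_j^a)=\theta(\alpha w_j)$ tends to $\theta(z_j)$ for every $j$. In particular, the set \eqref{e:sets} has $n$ elements for large $a$.
\end{proof}

\section{Realization of postcritical dynamics}\label{s:dyn}

Recall that a postcritically finite map is hyperbolic when every cycle in its postcritical set contains a critical point. Such a map has an attracting cycle, so it is not a Latt\`es map, and it is rigid by Thurston's theorem \cite{DH}.

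\begin{prop}\label{p:dyn}
Let $X$ be a universal set with at least three points, and let $h:X\to X$ be any map. There is a hyperbolic rational map $f$, defined over $\Qb$, such that $P(f)=V(f)=X$ and $f|_X=h$.
\end{prop}

\begin{proof}
After a change of coordinate, we may assume that $\infty\notin X$. Choose $X'\subset\Qb$ disjoint from $X$, with $\#X'=\#X$. By Hermite interpolation, there is a polynomial $g_0$ such that $g_0(x)=x$ and $g_0'(x)=0$ for all $x\in X\cup X'$. It has degree at least $2$, and $X\cup X'\subset V(g_0)$.

Extend $h$ to a map $h':V(g_0)\to X$ with $h'(X')=X$. Since $X$ is universal, there is a nonconstant rational map $g$ which agrees with $h'$ on $V(g_0)$ and satisfies $V(g)\subset X$. Put $f=g\circ g_0$. Then $f|_X=h$, and $V(f)=X$ by \eqref{e:comp}. As $f(X)\subset X$, we have $P(f)=X$. Every point of $X$ is critical for $g_0$, hence for $f$, so $f$ is hyperbolic.
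\end{proof}

Together with Theorems \ref{t:belyi} and \ref{t:dense} and Remark \ref{r:cheb}, this proves the following result.

\begin{theo}\label{t:dyn}
Let $n\ge3$. Every self-map $h$ of $X$ is realized by a rigid rational map $f$, with $P(f)=X$ and $f|_X=h$, in each of the following cases:
\begin{enumerate}
\item $X$ is the set of roots of $z^n-z$;
\item $X=\{\infty\}\cup\{2-2\cos\frac{j\pi}{n-2}:0\le j\le n-2\}$;
\item $X$ belongs to a certain family of subsets of $\PP(\Q(i))$ with $n$ elements, which is dense among all subsets of $\PP(\C)$ with $n$ elements.
\end{enumerate}
\end{theo}

\begin{rema}
Let $X\subset\PP(\Qb)$ be an arbitrary set of $n\ge3$ points. Theorem \ref{t:belyi} gives a rational map $g$, injective on $X$, with $V(g)\subset g(X)=Y_n$. Every self-map of $X$ is thus realized once it has been transported by this one covering. To answer the question of \cite{DKM} for $X$ itself, it would be enough, by Propositions \ref{p:image} and \ref{p:dyn}, to find a covering in the opposite direction: a rational map with critical values in $X$ which sends some $Y_k$ onto $X$. We do not know whether such a map always exists.
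\end{rema}

\section{Example: a covering of degree $40$}

The degrees produced by Proposition \ref{p:reduce} are usually very large. We describe a case with $n=5$ in which one step is enough. Consider the curve of genus one
$$C:\quad y^2=z^4-5,$$
marked at $(z,y)=(0,i\sqrt5)$ and at the four points $(\zeta,2i)$ with $\zeta\in\mu_4$. The function $f_0=z$ sends the marked points onto $Y_5=\{0,\pm1,\pm i\}$, but its critical values are the fourth roots of $5$.

In the coordinate $u=z^4$, we have to remove the single value $s=5$. It is already congruent to $1$ modulo $4$, so we need no contraction and can take $k=1$ and $l=4$:
$$F(u)=u\Bigl(\frac{5-u}{4}\Bigr)^4,\qquad g(z)=\frac{z(5-z^4)}{4},\qquad\pi(z)=\frac{4z}{z^4+3}.$$
We obtain the covering of degree $40$
$$f=\pi\circ g\circ f_0=\frac{256\,z\,(5-z^4)}{z^4(5-z^4)^4+768}.$$
It takes the same values as $z$ at the five marked points, and its ramification is as follows.
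\begin{center}
\begin{tabular}{|c|c|}
\hline
Critical value & Partition of the fibre\\
\hline
$0$ & $15+15+2+2+2+2+1+1$\\
\hline
each $\zeta\in\mu_4$ & $4+4+\underbrace{2+\cdots+2}_{6\text{ times}}+\underbrace{1+\cdots+1}_{20\text{ times}}$\\
\hline
\end{tabular}
\end{center}
These five fibres contribute $32+4\cdot12=80$ to the ramification. This is the total required by the Riemann--Hurwitz formula in genus one and degree $40$, which confirms that $f$ has no other critical value.

\end{document}
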